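\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{A short proof of the persistence theorem\\ for embedded eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Agmon, Herbst and Maad Sasane proved that if a simple eigenvalue of a
self-adjoint operator lies in continuous spectrum of multiplicity $m<\infty$,
then, under suitable hypotheses, the small perturbations which preserve it form
a $C^k$ manifold of codimension $m$. We give a short proof of this theorem under
the same hypotheses, for every $k\ge1$. The perturbed resolvent is never used.
Apart from elementary facts, the proof needs only the spectral theorem and one
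application of the implicit function theorem.
\end{abstract}

\section{Introduction}\noindent
An isolated eigenvalue of a self-adjoint operator can only move or split when
the operator is slightly perturbed. An embedded eigenvalue is usually destroyed,
and the standard way to prove this is Fermi's Golden Rule. See \cite{Si73} for
the analytic theory, and \cite{AHS89,FMS11} for results without analyticity.

Here we are concerned with the exceptional perturbations, for which the
eigenvalue survives. Agmon, Herbst and Skibsted \cite{AHS89} suggested that these
should form a manifold, and this was confirmed in \cite{CHM02} for the
Wigner--von Neumann potential. The general result is Theorem 1 of Agmon, Herbst
and Maad Sasane \cite{AHM11}, restated as Theorem \ref{T:main} below. Our purpose
is to give a simpler proof of it.

The proof in \cite{AHM11}, which is the only one known to us, detects an
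eigenvalue of $H+W$ as a pole of the resolvent. For this it shows that the
$\lambda$-derivatives of an auxiliary resolvent converge uniformly at the real
axis, and expands that resolvent to first order from the upper half-plane. It
then establishes the joint smoothness of the perturbed boundary values and a
perturbation formula for the spectral density. We need none of these steps.
Instead we solve the eigenvalue equation directly, using the following two
observations.
\begin{itemize}
\item Because the unperturbed spectral density has constant finite rank, its
quadratic form is a nondegenerate quadratic expression in $m$ linear
functionals. It therefore vanishes to second order in the energy wherever it
vanishes, even if the density is only $C^1$. This is what puts the formal
eigenvector in the Hilbert space.
\item The $m$ functionals can be built from $m$ of the perturbations themselves.
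They are then automatically real, and their Gram matrix is, up to sign, the
block of the Jacobian which has to be inverted.
\end{itemize}

Section \ref{S:main} contains the hypotheses and the theorem. In Section
\ref{S:prel} we solve the inhomogeneous equation for the unperturbed operator.
In Section \ref{S:F} we reduce the eigenvalue problem to $m+1$ real equations,
and in Section \ref{S:proof} we solve them.

From \cite{AHM11} we take the auxiliary operator $H+P_0$ and the plan of applying
the implicit function theorem to one equation for the energy and $m$ equations
for the perturbation, but we use none of the results of that paper. Our reduction
is of the classical Birman--Schwinger type. The idea that one may divide by
$H-\lambda$ when the spectral density vanishes fast enough at $\lambda$ is also
classical; see Agmon \cite{Ag75} and, for an abstract version, Ben-Artzi and
Devinatz \cite{BD87}. Describing an embedded bound state by a principal value
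equation together with the vanishing of its couplings to the continuum is
familiar in physics; see for example \cite{FLPPP19}. Lu and Zhou \cite{LZ26} use
a related reduction for periodic Helmholtz problems.

For particular differential operators there is a different method, based on
exponential dichotomies and Lyapunov--Schmidt reduction. See
\cite{DMS08,MP21,MT23,JMT25}.

\section{Assumptions and statement of the theorem}\label{S:main}\noindent
The setting is that of \cite{AHM11}. We work in a complex Hilbert space
$\mathcal H$, whose inner product is linear in the second argument, and we fix an
antiunitary involution $C$. Vectors fixed by $C$ and operators commuting with $C$
are called {\em real}. We are given Hilbert spaces $\mathcal H_s$,
$s\in\mathbb R$, with $\mathcal H_0=\mathcal H$, such that
$\mathcal H_s\subset\mathcal H_t$ continuously and densely for $s>t$. The inner
product extends to a pairing $\langle\cdot,\cdot\rangle$ which identifies
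$\mathcal H_{-s}$ with the dual of $\mathcal H_s$, and $C$ is bounded on each
$\mathcal H_s$. By density, $\langle Cf,Cg\rangle=\overline{\langle f,g\rangle}$
for this pairing too, so the pairing of two real vectors is a real number.
\begin{enumerate}
\item[(H1)] The operator $H$ in $\mathcal H$ is self-adjoint and real.
\item[(H2)] The number $\lambda_0$ is an eigenvalue of $H$ of finite
multiplicity. It lies in the continuous spectrum and is isolated among the
eigenvalues, and its eigenvectors belong to every $\mathcal H_s$.
\end{enumerate}
Write $P_0$ for the corresponding eigenprojection, and put $\overline H:=H+P_0$.
\begin{enumerate}
\item[$\text{(H3)}_k$] For some $s_1\ge0$ and each $s>s_1$, there is an open
interval $J_0$ centered at $\lambda_0$ on which the limits
\[
 R_\pm(\lambda):=\lim_{\epsilon\downarrow0}(\overline H-\lambda\mp i\epsilon)^{-1}
\]
exist, and are $C^k$ functions of $\lambda$, in the norm of
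$\mathcal L(\mathcal H_s,\mathcal H_{-s})$.
\end{enumerate}
No uniformity in $\lambda$ is required of these limits. We fix $s>s_1$, and
define the principal value and the spectral density by
\[
 S(\lambda):=\frac{R_+(\lambda)+R_-(\lambda)}{2},\qquad
 D(\lambda):=\frac{R_+(\lambda)-R_-(\lambda)}{2\pi i}.
\]
(In \cite{AHM11}, $D(\lambda)$ is denoted by $\delta(\overline H-\lambda)$.) The
perturbations belong to a real Banach space $X_s$, continuously included in
$\mathcal L(\mathcal H_{-s},\mathcal H_s)$, whose elements are real and
self-adjoint on $\mathcal H$. By density they commute with $C$ on
$\mathcal H_{-s}$ as well.
\begin{enumerate}
\item[(H4)] $\dim\Ran D(\lambda)=m<\infty$ for all $\lambda\in J_0$.
\item[(H5)] The eigenvalue $\lambda_0$ is simple, with real unit eigenvector
$\varphi_0$, and the vectors $D(\lambda_0)W\varphi_0$, $W\in X_s$, span
$\Ran D(\lambda_0)$ over $\mathbb C$.
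\end{enumerate}
For $\delta>0$ we set
\[
 \mathcal M_{\delta,s}:=\{W\in X_s;\; H+W\text{ has an eigenvalue in }
 (\lambda_0-\delta,\lambda_0+\delta)\}.
\]

\begin{Thm}[Agmon, Herbst and Maad Sasane]\label{T:main}
Assume (H1), (H2), $\text{(H3)}_k$ for some $k\ge1$, (H4) and (H5), and let
$s>s_1$. Then one can find $\delta>0$ and a neighborhood $\mathcal O$ of $0$ in
$X_s$ for which $\mathcal M_{\delta,s}\cap\mathcal O$ is a $C^k$ submanifold of
$X_s$ of codimension $m$. For each $W$ on this submanifold, the eigenvalue of
$H+W$ in $(\lambda_0-\delta,\lambda_0+\delta)$ is unique and simple.
\end{Thm}

The statement in \cite{AHM11} also lists the condition $\dim X_s\ge m$, which
follows from (H5). The hypotheses of the theorem are in force from now on.

\section{Two preliminary lemmas}\label{S:prel}\noindent
Since $H$ and $\varphi_0$ are real, so is $\overline H$. Thus $CR_+=R_-C$, and
$S(\lambda)$ and $D(\lambda)$ are real. Both are limits of self-adjoint
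operators, so they define Hermitian forms on $\mathcal H_s$. If $\nu_f$ is the
spectral measure of $f\in\mathcal H_s$ for $\overline H$, then
\begin{equation}\label{E:density}
 \pi\langle f,D(\lambda)f\rangle
 =\lim_{\epsilon\downarrow0}\epsilon\,\|(\overline H-\lambda\mp i\epsilon)^{-1}f\|_{\mathcal H}^2
 =\lim_{\epsilon\downarrow0}\int\frac{\epsilon\,d\nu_f(x)}{(x-\lambda)^2+\epsilon^2}.
\end{equation}
In particular the form of $D(\lambda)$ is nonnegative.

\begin{Lem}\label{L:division}
Let $\lambda\in J_0$ and $f\in\mathcal H_s$.
\begin{enumerate}
\item[(i)] If $\psi\in\Dom H$ and $(\overline H-\lambda)\psi=f$, then
$S(\lambda)f=\psi$ and $D(\lambda)f=0$.
\item[(ii)] If $\langle f,D(\mu)f\rangle=O(|\mu-\lambda|^2)$ as $\mu\to\lambda$,
then such a $\psi$ exists.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The operators $\epsilon(\overline H-\lambda\mp i\epsilon)^{-1}$ are
contractions on $\mathcal H$. By \eqref{E:density} they tend to $0$ on the dense
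subspace $\mathcal H_s$, and hence strongly on $\mathcal H$. Therefore
\[
 (\overline H-\lambda\mp i\epsilon)^{-1}f
 =\psi\pm i\epsilon(\overline H-\lambda\mp i\epsilon)^{-1}\psi\to\psi ,
\]
so that $R_+(\lambda)f=R_-(\lambda)f=\psi$.

(ii) We first note that for every compact interval $K\subset J_0$ of length
$|K|>0$,
\begin{equation}\label{E:mass}
 \nu_f(K)\le2\pi|K|\max_{\mu\in K}\,\langle f,D(\mu)f\rangle .
\end{equation}
To see this, bisect $K$ repeatedly, each time keeping a closed half of largest
measure. The resulting intervals $K_n$ shrink to a point $\mu\in K$, and
$\nu_f(K_n)/|K_n|\ge\nu_f(K)/|K|$. Take \eqref{E:density} at the point $\mu$,
along $\epsilon=|K_n|$. The integrand is at least $1/(2|K_n|)$ on $K_n$, so the
limit is at least $\nu_f(K)/(2|K|)$. This gives \eqref{E:mass}.

It follows that $\nu_f([\lambda-r,\lambda+r])=O(r^3)$ as $r\downarrow0$. Since
$\nu_f$ is finite, Tonelli's theorem yields
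\[
 \int\frac{d\nu_f(x)}{(x-\lambda)^2}
 =\int_0^\infty\frac{2\,\nu_f([\lambda-r,\lambda+r])}{r^3}\,dr<\infty .
\]
By the spectral theorem, $f\in\Ran(\overline H-\lambda)$.
\end{proof}

Using (H4) and (H5), choose $W_1,\dots,W_m\in X_s$ so that the vectors
$D(\lambda_0)W_j\varphi_0$ form a basis of $\Ran D(\lambda_0)$. Let
$g_j:=W_j\varphi_0$; these are real vectors in $\mathcal H_s$. Define
$\Gamma(\lambda):\mathcal H_s\to\mathbb C^m$ and an $m\times m$ matrix
$G(\lambda)$ by
\[
 \Gamma(\lambda)f:=\bigl(\langle g_j,D(\lambda)f\rangle\bigr)_{j=1}^m,\qquad
 G(\lambda):=\bigl(\langle g_j,D(\lambda)g_l\rangle\bigr)_{j,l=1}^m .
\]
Both are $C^k$ in $\lambda$. The matrix $G(\lambda)$ is real, and
$\Gamma(\lambda)$ maps real vectors into $\mathbb R^m$. The next lemma is the
familiar vanishing of a Schur complement.

\begin{Lem}\label{L:gram}
There is an open interval $J$ with $\lambda_0\in J\subset J_0$ on which
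$G(\mu)$ is invertible and
\begin{equation}\label{E:gram}
 \langle f,D(\mu)f\rangle=(\Gamma(\mu)f)^*\,G(\mu)^{-1}\,\Gamma(\mu)f,
 \qquad f\in\mathcal H_s .
\end{equation}
\end{Lem}

\begin{proof}
Suppose that $G(\lambda_0)c=0$, and put $g=\sum_jc_jg_j$. Then
$\langle g,D(\lambda_0)g\rangle=0$. The Schwarz inequality gives
$D(\lambda_0)g=0$, and so $c=0$. Thus $G(\mu)$ is invertible at $\lambda_0$, and
by continuity on an interval $J$ around it.

For $\mu\in J$ the $m$ vectors $D(\mu)g_j$ are therefore linearly independent,
and by (H4) they span $\Ran D(\mu)$. Write $D(\mu)f=\sum_jc_jD(\mu)g_j$. Pairing
this with the $g_j$ gives $\Gamma(\mu)f=G(\mu)c$, and pairing it with $f$ gives
$\langle f,D(\mu)f\rangle=(\Gamma(\mu)f)^*c$.
\end{proof}

\begin{Prop}\label{P:solve}
Let $\lambda\in J$ and $f\in\mathcal H_s$. The equation
$(\overline H-\lambda)\psi=f$ has a solution $\psi\in\Dom H$ if and only if
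$\Gamma(\lambda)f=0$, and then $\psi=S(\lambda)f$.
\end{Prop}

\begin{proof}
The necessity and the formula for $\psi$ come from Lemma \ref{L:division}(i). If
$\Gamma(\lambda)f=0$, then $\Gamma(\mu)f=O(|\mu-\lambda|)$, because $\Gamma$ is
$C^1$. Hence \eqref{E:gram} is $O(|\mu-\lambda|^2)$, and Lemma
\ref{L:division}(ii) applies.
\end{proof}

\section{The equation $F(\lambda,W)=0$}\label{S:F}\noindent
Shrink $J$ so that $S$ is bounded on it. Then there is an open ball $B$ around
$0$ in $X_s$ such that $\|WS(\lambda)\|_{\mathcal L(\mathcal H_s)}<1$ on
$J\times B$. On this set we define
\begin{align*}
 u=u(\lambda,W)&:=(I+WS(\lambda))^{-1}\varphi_0\in\mathcal H_s,\\
 F(\lambda,W)&:=\bigl(\langle\varphi_0,S(\lambda)u\rangle-1,\ \Gamma(\lambda)u\bigr).
\end{align*}
Multiplication and inversion of bounded operators are smooth, so $u$ and $F$ are
$C^k$. Since $W$, $S(\lambda)$ and $\varphi_0$ are real, $u$ is real. Thus $F$
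takes its values in $\mathbb R\times\mathbb R^m$.

\begin{Prop}\label{P:eigen}
Let $(\lambda,W)\in J\times B$. Then $\lambda$ is an eigenvalue of $H+W$ if and
only if $F(\lambda,W)=0$. In that case the eigenspace is spanned by
$S(\lambda)u(\lambda,W)$.
\end{Prop}

\begin{proof}
Let $\psi$ be an eigenvector, and put $c=\langle\varphi_0,\psi\rangle$. Then
\[
 (\overline H-\lambda)\psi=c\varphi_0-W\psi=:f\in\mathcal H_s .
\]
By Proposition \ref{P:solve}, $\psi=S(\lambda)f$ and $\Gamma(\lambda)f=0$. So
$(I+WS(\lambda))f=c\varphi_0$, which means that $f=cu$ and $\psi=cS(\lambda)u$.
In particular $c\ne0$. Dividing $\langle\varphi_0,\psi\rangle=c$ and
$\Gamma(\lambda)f=0$ by $c$, we obtain $F(\lambda,W)=0$.

Conversely, suppose that $F(\lambda,W)=0$, and put $\psi=S(\lambda)u$. By
Proposition \ref{P:solve}, $\psi\in\Dom H$ and
\[
 (\overline H-\lambda)\psi=u=\varphi_0-W\psi .
\]
Moreover $\langle\varphi_0,\psi\rangle=1$, so $\psi\ne0$ and
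$P_0\psi=\varphi_0$. Hence $(H+W-\lambda)\psi=0$.
\end{proof}

\section{The manifold of perturbations}\label{S:proof}
\begin{proof}[Proof of Theorem \ref{T:main}]
We have $(\overline H-\lambda)\varphi_0=(1+\lambda_0-\lambda)\varphi_0$. For
$\lambda$ near $\lambda_0$, Lemma \ref{L:division}(i) therefore gives
$S(\lambda)\varphi_0=(1+\lambda_0-\lambda)^{-1}\varphi_0$ and
$D(\lambda)\varphi_0=0$. Consequently
\[
 F(\lambda,0)=\bigl((1+\lambda_0-\lambda)^{-1}-1,\ 0\bigr),\qquad
 u(\lambda_0,W)=\varphi_0-W\varphi_0+O(\|W\|_{X_s}^2).
\]
Thus $F(\lambda_0,0)=0$ and
\begin{equation}\label{E:derivative}
 F'(\lambda_0,0)(\mu,W)
 =\bigl(\mu-\langle\varphi_0,W\varphi_0\rangle,\ -\Gamma(\lambda_0)W\varphi_0\bigr).
\end{equation}

Let $T$ be the kernel of the bounded linear map
$W\mapsto\Gamma(\lambda_0)W\varphi_0$ from $X_s$ to $\mathbb R^m$. This map sends
$\sum_jt_jW_j$ to $G(\lambda_0)t$, and $G(\lambda_0)$ is invertible. Hence
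\[
 W=\xi+\sum_{j=1}^mt_jW_j,\qquad(\xi,t)\in T\times\mathbb R^m,
\]
defines a Banach space isomorphism of $T\times\mathbb R^m$ onto $X_s$, which we
use as coordinates. By \eqref{E:derivative}, the Jacobian of $F$ with respect to
$(\lambda,t)$ at $(\lambda_0,0)$ is the invertible matrix
\[
 \begin{pmatrix}1&*\\0&-G(\lambda_0)\end{pmatrix}.
\]

The implicit function theorem now provides $\delta>0$ and an open neighborhood
$U$ of $0$ in $T$ with the following properties. The interval
$(\lambda_0-\delta,\lambda_0+\delta)$ lies in $J$, and the set
$\mathcal O:=\{(\xi,t);\;\xi\in U,\ |t|<\delta\}$ lies in $B$. For each
$\xi\in U$, the equation $F=0$ has exactly one solution $(\lambda(\xi),t(\xi))$
with $|\lambda-\lambda_0|<\delta$ and $|t|<\delta$, and this solution is a $C^k$
function of $\xi$.

By Proposition \ref{P:eigen},
\[
 \mathcal M_{\delta,s}\cap\mathcal O=\{(\xi,t(\xi));\;\xi\in U\}.
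\]
This is the graph of a $C^k$ map into $\mathbb R^m$, and so it is a $C^k$
submanifold of codimension $m$. For $W=(\xi,t(\xi))$, the same proposition shows
that $\lambda(\xi)$ is the only eigenvalue of $H+W$ in
$(\lambda_0-\delta,\lambda_0+\delta)$, and that it is simple.
\end{proof}

\begin{Rem}
By \eqref{E:derivative}, the tangent space of the manifold at $0$ is $T$. By
\eqref{E:gram}, $T$ consists of exactly those $W$ for which the Golden Rule
expression $\langle W\varphi_0,D(\lambda_0)W\varphi_0\rangle$ is zero.
\end{Rem}

\begin{Rem}
Proposition \ref{P:solve} relies on (H4). When $k=1$, the regularity and
nonnegativity of the density would not by themselves give the bound needed in
Lemma \ref{L:division}(ii), as the $C^1$ function $|x|/\log(1/|x|)$ near $0$
shows. The eigenvalue criterion of \cite{AHM11} holds without (H4), and is also
used there for continuous spectrum of infinite multiplicity. That application is
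not part of Theorem \ref{T:main}, and we have not treated it.
\end{Rem}

\end{document}
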